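\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Uniqueness and a Single Critical Value\\ in the Lightning Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ep}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Inf}{\operatorname{Inf}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\begin{document}
\maketitle

\begin{abstract}
In the Lightning Model of Campbell, Deane and Quas, the vertices of $\Z^d$ carry independent uniform potentials $\phi_a\in[0,1]$, and the directed edge from $a$ to a neighbor $b$ is open when $\phi_b<\phi_a+\ep$. Those authors proved that for $d=2$ the number of infinite strongly connected clusters is almost surely $0$, $1$ or $\infty$, and conjectured that the critical values for weak and strong percolation agree. We show that for every $d\ge2$ and every $\ep$ there is almost surely at most one infinite strongly connected cluster. We also prove the conjectured equality in every dimension $d\ge2$. Below the common critical value, connection probabilities decay exponentially. Above it, the infinite cluster consists of exactly those vertices that have both an infinite incoming path and an infinite outgoing path. Whether weak percolation implies strong percolation at the critical value itself remains open.
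\end{abstract}

\textit{Mathematics Subject Classification}: 60K35, 82B43\medskip

\textit{Keywords:} percolation, directed graphs, strongly connected clusters, uniqueness, phase transition

\section{Introduction}\label{sec:intro}

In this paper we study the infinite clusters of the Lightning Model, introduced by Campbell, Deane and Quas \cite{CDQ}. Let $d\ge2$, and give the vertices $a\in\Z^d$ independent \emph{potentials} $\phi_a$, uniform on $[0,1]$. For a parameter $\ep\in[0,1]$, the directed edge from $a$ to a neighbor $b$ is \emph{open} if $\phi_b<\phi_a+\ep$. There is \emph{weak percolation} if an infinite open path starts at the origin. There is \emph{strong percolation} if the strongly connected component of the origin, its \emph{strong cluster}, is infinite. Both events are increasing in $\ep$, so they have critical values $\ep_w\le\ep_s$.

For $d=2$, it is shown in \cite{CDQ} that $0.1481\le\ep_w\le\ep_s\le p_{\rm site}$, where $p_{\rm site}$ is the site percolation threshold, and that the number of infinite strong clusters is almost surely $0$, $1$ or $\infty$. That paper asks whether the value $\infty$ can be excluded and whether the theorem extends to higher dimensions. It conjectures that $\ep_w=\ep_s$, and further that strong percolation has positive probability whenever weak percolation does.

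In Section \ref{sec:crit} we prove that $\ep_w=\ep_s$ for all $d\ge2$ (Theorem \ref{thm:equal}). This also proves the further conjecture for every $\ep$ other than the common critical value, where we do not settle it. Below the critical value we obtain exponential decay (Theorem \ref{thm:decay}) by the method of Duminil-Copin, Raoufi and Tassion \cite{DRT}.

The proof of Theorem \ref{thm:equal} follows the dynamic renormalization of Grimmett and Marstrand \cite{GM}. Their argument uses the FKG inequality, which fails here: for $\ep<1$, two consecutive edges of a path are negatively correlated. We replace it by Friedgut's junta theorem \cite{F}, applied to translates of a single event. Threshold results of a related kind were used in a Grimmett--Marstrand argument in \cite{DKT}, and for planar Gaussian models without FKG in \cite{MRV}.

In Section \ref{sec:num} we prove that for all $d\ge2$ and all $\ep$, including the critical value, there is at most one infinite strong cluster (Theorem \ref{thm:unique}). The outline is that of Newman and Schulman \cite{NS} and Burton and Keane \cite{BK}. As \cite[Example 5.2]{CDQ} shows, the usual count of splitting points breaks down for directed graphs. We count a more restrictive kind of splitting set, using dominators in the graph and in its reversal. This device comes from algorithms for strong connectivity; see Italiano, Laura and Santaroni \cite{ILS}. The proof also applies to every ergodic, insertion-tolerant directed percolation on $\Z^d$. We then identify the infinite cluster throughout the supercritical phase (Theorem \ref{thm:identify}). Section \ref{sec:open} lists what remains open.

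Apart from \cite{CDQ}, the closest work we know is that of Liu, Rolla and Shi \cite{LRS}. They prove equality of the thresholds, uniqueness, and the same description of the infinite cluster when the directed edges of an amenable transitive graph are open independently with a common probability. Their proofs use the fact that the set reachable from a vertex then has the law of an undirected Bernoulli cluster, which is not available for the Lightning Model. A different Burton--Keane type argument, for the ends of a particular directed graph, appears in \cite{KBS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

We write $\|\cdot\|$ for the supremum norm, $B_n=\{a\in\Z^d:\|a\|\le n\}$ and $\partial B_n=\{a\in\Z^d:\|a\|=n\}$. For $R\subseteq\Z^d$, the set $R^+$ consists of $R$ and all its nearest neighbors. A set is \emph{connected} if it is connected in the undirected lattice.

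\begin{definition}
An \emph{edge} is an ordered pair $(a,b)$ of nearest neighbors. An \emph{edge configuration} is a set of edges, whose members are called open. Let $\lambda$ be Lebesgue product measure on $[0,1]^{\Z^d}$, put
\[
f_\ep(\phi)=\{(a,b):\phi_b<\phi_a+\ep\},
\]
and let $\PP_\ep$ be the law of $f_\ep(\phi)$ when $\phi$ has law $\lambda$.
\end{definition}

\begin{definition}
We write $S\to T$ if an open directed path, possibly of length zero, leads from a vertex of $S$ to a vertex of $T$. We write $a\to\infty$ if $a\to b$ for infinitely many $b$, and $\infty\to a$ if $b\to a$ for infinitely many $b$. The \emph{strong cluster} of $a$ is $\{b:a\to b\text{ and }b\to a\}$. The words ``in $\Lambda$'' mean that only vertices of $\Lambda$ may be used.
\end{definition}

Any two vertices of a strong cluster are joined by open paths inside that cluster.

\begin{definition}
Let $\theta_w(\ep)=\PP_\ep(0\to\infty)$, and let $\theta_s(\ep)$ be the probability that the strong cluster of $0$ is infinite. Set $\ep_w=\inf\{\ep:\theta_w(\ep)>0\}$ and $\ep_s=\inf\{\ep:\theta_s(\ep)>0\}$.
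\end{definition}

For laws $\mu,\mu'$ of edge configurations, $\mu\preceq\mu'$ means that they can be coupled so that the first configuration is contained in the second.

\subsection{Basic results}

The measure $\PP_\ep$ is invariant under the symmetries of the lattice. It is ergodic under translations, being a factor of a product measure. As noted in \cite{CDQ}, it is increasing in $\ep$, and the substitution $\phi\mapsto1-\phi$ shows that it is invariant under reversal of all edges.

Changing a potential may close some edges while it opens others. The following observation lets us avoid this.

\begin{lemma}\label{lem:min}
If $g:\Z^d\to[0,\infty)$ satisfies $|g_a-g_b|<\ep$ for all neighbors $a,b$, then $f_\ep(\phi)\subseteq f_\ep(\min(\phi,g))$ for every $\phi$.
\end{lemma}

\begin{proof}
If $\phi_b<\phi_a+\ep$ and $g_b<g_a+\ep$, then $\min(\phi_b,g_b)<\min(\phi_a,g_a)+\ep$.
\end{proof}

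The next lemma takes the place of the two-dimensional rescaling map of \cite[Section 4]{CDQ}. The idea of confining the change to a set that becomes strongly connected is taken from there.

\begin{lemma}\label{lem:merge}
Let $0<\ep\le1$, $n\ge0$ and $r=n+\lceil3/\ep\rceil$. There are jointly defined random potentials $\phi,\phi'$ and a random connected set $M$, with $B_n\subseteq M\subseteq B_r$, such that:
\begin{enumerate}
\item $\phi$ has law $\lambda$, and the law of $\phi'$ is absolutely continuous with respect to $\lambda$;
\item $\phi'=\phi$ outside $M$, and $f_\ep(\phi)\subseteq f_\ep(\phi')$;
\item $\phi'<\ep$ on $B_n$, and every edge with both ends in $M$ belongs to $f_\ep(\phi')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ and $U$ be independent with law $\lambda$, and set
\[
g_a=\tfrac\ep3\big(\max(\|a\|-n,0)+U_a\big).
\]
Then $|g_a-g_b|\le2\ep/3$ for neighbors, and $g\ge1$ outside $B_r$. Let $M$ be the connected component of $B_n\cup\{a:g_a<\phi_a\}$ containing $B_n$. Define $\phi'=\min(\phi,g)$ on $M$ and $\phi'=\phi$ elsewhere.

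We obtain $\phi'$ by replacing $\phi$ with $g$ on some subset of $B_r$. For each fixed subset, the values of $g$ on it have a joint density and are independent of $\phi$, so the result of that replacement lies in a given $\lambda$-null set with probability zero. Summing over the subsets proves (1).

By the definition of $M$, we have $\phi'=\min(\phi,g)$ on all of $M^+$. Every edge has both ends in $M^+$ or both ends outside $M$, so (2) follows from Lemma \ref{lem:min}.

For (3), note that $\phi'\le\ep/3$ on $B_n$. Let $a,b\in M$ be neighbors. If neither is in $B_n$, then $\phi'=g$ at both. Otherwise both are in $B_{n+1}$, and $\phi'_a,\phi'_b\in[0,2\ep/3]$. In either case $|\phi'_a-\phi'_b|<\ep$.
\end{proof}

\section{The Critical Value for Percolation}\label{sec:crit}

In this section we show that above $\ep_w$, strong percolation occurs even within a quarter of a slab. Let
\[
H_h=\Z^d\cap\big([-h,\infty)^2\times[-h,h]^{d-2}\big).
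\]

\begin{theorem}\label{thm:equal}
Let $d\ge2$ and $\ep_w<\ep\le1$. For some $h$, the strong cluster of the origin in $H_h$ is infinite with positive $\PP_\ep$-probability. In particular, $\ep_w=\ep_s$.
\end{theorem}

The proof takes place in an auxiliary model in which edges can be added independently.

\begin{definition}
Fix integers $q,\ell$ with $0\le\ell\le q-2$. In the \emph{starred model}, each vertex has a label $\sigma_a\in\{0,\dots,q-1\}\cup\{*\}$. The edge $(a,b)$ is open if $\sigma_a=*$, or $\sigma_b=*$, or both labels are numbers and $\sigma_b\le\sigma_a+\ell$. Under $\QQ_t$ the labels are independent, equal to $*$ with probability $t$ and to each number with probability $(1-t)/q$. We also write $\QQ_t$ for the law of the edge configuration.
\end{definition}

Starring a vertex closes no edge, so $\QQ_t$ is increasing in $t$. It is invariant under lattice symmetries, and under reversal of all edges (replace each number $i$ by $q-1-i$).

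\begin{lemma}\label{lem:compare}
Let $0<\alpha<\beta<1$. There are $q$, $\ell$ and $t_0\in(0,1/2]$ such that $\PP_\alpha\preceq\QQ_0$ and $\QQ_{t_0}\preceq\PP_\beta$.
\end{lemma}

\begin{proof}
Choose $q$ with $\alpha':=\alpha+2/q<\beta$, and let $\ell=\lceil q\alpha\rceil$, so that $\ell\le q-2$. The labels $\lfloor q\phi_a\rfloor$ have law $\QQ_0$. Their edge configuration contains $f_\alpha(\phi)$ and is contained in $f_{\alpha'}(\phi)$. It therefore suffices to show that $\PP_\beta$ dominates the union of $f_{\alpha'}(\phi)$ with all edges incident to an independent Bernoulli($t_0$) set of vertices $X$.

Let $\rho=1+\lceil2/\alpha\rceil$ and $L=2\rho+1$. Choose an integer $J$ with $4L^d/J\le\beta-\alpha'$, and put $N=J^{L^d}$ and $t_0=1/N$. We treat the $L^d$ cosets of $L\Z^d$ one at a time.

\begin{claim}
Let $\ep\ge\alpha$, let $\phi$ have law $\lambda$, and let $X'$ be an independent Bernoulli($t_0$) subset of one coset. Using further independent randomness, one can construct $\psi$ with law $\lambda$ such that $f_{\ep+4/J}(\psi)$ contains $f_\ep(\phi)$ and all edges incident to $X'$.
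\end{claim}

\begin{proof}[Proof of Claim]
The boxes $x+B_\rho$, with $x$ in the coset, tile $\Z^d$. On such a box put $g=1$ if $x\notin X'$, and
\[
g_a=\min\big(1,\tfrac\alpha2\max(\|a-x\|-1,0)\big)\qquad\text{if }x\in X'.
\]
Since $g=1$ on the outer layer of every box, $|g_a-g_b|\le\alpha/2$ for all neighbors. Let $\tilde\phi=\min(\phi,g)$. By Lemma \ref{lem:min}, $f_\ep(\tilde\phi)$ contains $f_\ep(\phi)$. It also contains the edges incident to $X'$, because $\tilde\phi=0$ on $X'+B_1$.

The restrictions of $\tilde\phi$ to the boxes are independent, and each is within total variation distance $t_0$ of the uniform law on $[0,1]^{L^d}$. Cut this cube into $N$ cells of side $1/J$, numbered $1,\dots,N$ so that consecutive cells share a face. For a given box, let $I$ be the number of the cell containing the restriction of $\tilde\phi$, and let $F$ be the distribution function of $I$. Then $|F(i)-i/N|\le1/N$ for $0\le i\le N$.

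Choose $V$ uniformly in $(F(I-1),F(I)]$. Then $V$ is uniform on $(0,1]$, so $I'=\lceil NV\rceil$ is uniform on $\{1,\dots,N\}$. Also $I-2<NV\le I+1$, so $|I'-I|\le1$. Choose the restriction of $\psi$ to the box uniformly in cell $I'$. Doing this independently in all boxes gives $\psi$ with law $\lambda$ and $|\psi_a-\tilde\phi_a|\le2/J$ for every $a$. Hence $f_\ep(\tilde\phi)\subseteq f_{\ep+4/J}(\psi)$.
\end{proof}

Apply the claim to the parts of $X$ in the successive cosets, starting from $\ep=\alpha'$. At each stage the current potentials are independent of the parts of $X$ not yet used. The final parameter is $\alpha'+4L^d/J\le\beta$.
\end{proof}

We turn to the substitute for the FKG inequality. For an event $A$ in a product space, let $\Inf_a(A)$ be the expected conditional variance of $\mathbf 1_A$ given all coordinates except the one indexed by $a$. We use Friedgut's theorem in the following form.

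\begin{theorem*}[{\cite{F}; for general alphabets, \cite[Section 10.3]{OD}}]
Given $p_0,K,\eta>0$, there is an integer $j\ge1$ with the following property. Let $A$ be an event in a finite power of a finite probability space whose points all have mass at least $p_0$. If $\sum_a\Inf_a(A)\le K$, then there is an event $A'$, depending on at most $j$ coordinates, such that $A\triangle A'$ has probability at most $\eta$.
\end{theorem*}

Let $A$ be an increasing event depending on finitely many edges of the starred model, and let $\sigma^a$ be $\sigma$ with the vertex $a$ starred. For $t<1$, differentiating in each coordinate gives
\begin{equation}\label{eq:russo}
\frac{d}{dt}\QQ_t(A)=\frac1{1-t}\sum_a\QQ_t(\sigma\notin A,\ \sigma^a\in A)\ \ge\ \sum_a\Inf_a(A).
\end{equation}
The inequality holds because $\mathbf 1_A(\sigma^a)$ does not depend on $\sigma_a$, so that $\Inf_a(A)$ is at most the mean of $(\mathbf 1_A(\sigma^a)-\mathbf 1_A(\sigma))^2$.

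\begin{lemma}\label{lem:translates}
Fix $q$, $\ell$, $s\in(0,1/2]$ and $c,\gamma\in(0,1)$. There is an integer $k$ such that, for every increasing event $A$ depending on finitely many edges with $\QQ_0(A)\ge c$, and every $S\subseteq\Z^d$ with $|S|\ge k$,
\[
\QQ_s\Big(\bigcup_{v\in S}(A+v)\Big)\ge1-\gamma .
\]
Here $A+v$ denotes the translate of $A$ by $v$.
\end{lemma}

\begin{proof}
Choose $N$ with $(1-c/2)^N\le\gamma/2$, and put $\eta=\min(c/2,\gamma/(2N))$. Let $j$ be given by Friedgut's theorem for this $\eta$, with $K=2/s$ and $p_0=\min(s/2,1/(2q))$. Set $k=Nj^2$.

By the mean value theorem and \eqref{eq:russo}, there is $t\in[s/2,s]$ at which $\sum_a\Inf_a(A)\le2/s$. So there is an event $A'$, depending on the labels in a set $W$ with $|W|\le j$, such that $\QQ_t(A\triangle A')\le\eta$. In particular $\QQ_t(A')\ge c/2$.

A translate of $W$ meets at most $j^2$ translates of $W$. We can therefore choose $v_1,\dots,v_N\in S$ with the sets $W+v_i$ disjoint. The events $A'+v_i$ are independent, so the $\QQ_t$-probability that no $A+v_i$ occurs is at most $(1-c/2)^N+N\eta\le\gamma$. Finally, $\QQ_t\preceq\QQ_s$.
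\end{proof}

The next lemma adapts the argument of \cite{GM} for restarting an exploration. One should think of $R$ as the set reached so far. Put
\[
\kappa=(2q)^{-(2d+1)}.
\]

\begin{lemma}\label{lem:contacts}
Let $0<s\le1/2$, let $R$ and $\Lambda$ be finite sets, and let $T\subseteq\Lambda\setminus R^+$. Define
\begin{align*}
G&=\{a\in\Lambda\setminus R^+:a\to T\text{ in }\Lambda\setminus R^+\},\\
Y&=\{y\in\Lambda\cap R^+:y\text{ has a neighbor in }G\}.
\end{align*}
Then, under $\QQ_s$,
\[
\Ex\big[\kappa^{|Y|}\big]\le1-\QQ_s(R\to T\text{ in }\Lambda).
\]
\end{lemma}

\begin{proof}
Condition on $G$ and on the labels in $G$. The only resulting constraint on the other labels is that, for each $a\in\Lambda\setminus(R^+\cup G)$, all edges from $a$ into $G$ are closed. This is a separate constraint on each $\sigma_a$, and if any value satisfies it then the value $0$ does. So the labels outside $G$ are conditionally independent, each is $0$ with probability at least $1/(2q)$, and those in $R^+$ have their original law.

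Thus, with conditional probability at least $\kappa^{|Y|}$, every vertex of $Y$ has label $q-1$ and every neighbor of $Y$ outside $G\cup Y$ has label $0$. Suppose this happens, and let $a\in\Lambda\setminus(G\cup Y)$. An edge from $a$ to $Y$ is closed because $q-1>\ell$. If $a$ has a neighbor in $G$, then $a\notin R^+$ because $a\notin Y$, so the edges from $a$ into $G$ are closed too. Hence no open path in $\Lambda$ enters $G\cup Y$.

The set $G\cup Y$ contains $T$. It is disjoint from $R$, since each vertex of $Y$ has a neighbor outside $R^+$. So there is no open path from $R$ to $T$ in $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
Choose $\ep_w<\alpha<\beta<\ep$, and take $q,\ell,t_0$ from Lemma \ref{lem:compare}. It suffices to prove the conclusion for $\QQ_{t_0}$.

\medskip\noindent\emph{Constants.}
Let $D=\{0,1,2,\dots\}^2\times\{0\}^{d-2}$. By the standard Peierls estimate there is $p<1$ such that, in Bernoulli($p$) site percolation on $D$, each $u\in D$ is joined to $0$ with probability at least $3/4$. Set
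\[
s=\frac{t_0}3,\qquad \delta=\frac{s}{4d(4d+9)^2},\qquad c=\frac{\theta_w(\alpha)}{d2^d}>0.
\]
Choose $\nu\in(0,1]$ with $\kappa^\nu\ge1-\delta$, and then $\gamma\in(0,1)$ with $4d\gamma^\nu\le1-p$. Let $k$ be given by Lemma \ref{lem:translates}, and put
\[
m=2d(k+1),\qquad h=(2d+4)m,\qquad \Lambda_u=mu+B_h\quad(u\in D).
\]
All the boxes $\Lambda_u$ lie in $H_h$.

For $1\le i\le d$ and $\tau\in\{-1,1\}^d$, define the \emph{sector}
\[
F_{i,\tau}=\{x\in B_m:\tau_ix_i=m,\ \tau_jx_j\ge0\text{ for all }j\}.
\]
These $d2^d$ sets cover $\partial B_m$ and are equivalent under symmetries of $B_m$. Since $\PP_\alpha\preceq\QQ_0$, every sector $F$ satisfies
\begin{equation}\label{eq:sector}
\QQ_0(0\to F\text{ in }B_m)\ge c.
\end{equation}

\medskip\noindent\emph{Steps of the exploration.}
Let $\sigma$ have law $\QQ_s$. For each $u\in D$ take $4d$ Bernoulli($\delta$) subsets of $\Lambda_u$, called its \emph{reserves}. All reserves are independent of each other and of $\sigma$. A vertex lies in at most $(4d+9)^2$ of the boxes $\Lambda_u$. Hence the labeling $\bar\sigma$ obtained from $\sigma$ by starring all reserves has an edge configuration dominated by $\QQ_{2s}$.

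We grow a finite connected set $R$, starting from $R=B_k$. A \emph{step at $u$} uses a reserve $X$ of $u$ that has not been used before. In the labeling $\sigma$ with $X$ starred, it replaces $R$ by the smallest set $R'\supseteq R$ such that no open edge leads from $R'$ to $\Lambda_u\setminus R'$. Thus every vertex of $R$ is always reachable from $B_k$ by a $\bar\sigma$-open path in $H_h$.

The \emph{history} consists of the successive sets $R$, the reserves used so far, and the labels of $\sigma$ on the current $R^+$. All choices below are made from the history by fixed rules. Given the history and $X$, the event that $R'$ equals a specified set $R_1$ depends only on the labels in $R_1^+$. It follows by induction that, given the history, the labels outside $R^+$ and the unused reserves have their original product law.

\begin{claim}
Let $w\in R$ satisfy $\|w-mu\|\le(2d+2)m$, and let $F$ be a sector. Given the history, with probability at least $1-\gamma^\nu$ a step at $u$ produces a set $R'$ that meets $w+F+B_{k+1}$.
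\end{claim}

\begin{proof}[Proof of Claim]
As $R$ is connected and $|R|\ge k$, there is $S\subseteq R\cap(w+B_k)$ with $|S|=k$. Let $T=S+F$. If $T$ meets $R^+$, then $R$ already meets $w+F+B_{k+1}$. Assume that it does not.

Since $S+B_m\subseteq\Lambda_u$, Lemma \ref{lem:translates} and \eqref{eq:sector} give
\[
\QQ_s(R\to T\text{ in }\Lambda_u)\ge1-\gamma,
\]
where $R$ and $T$ are regarded as fixed sets. Define $G$ and $Y$ from $\sigma$ as in Lemma \ref{lem:contacts}, with $\Lambda=\Lambda_u$. They depend only on the labels outside $R^+$, so their law given the history is the same as their law under $\QQ_s$.

Each vertex of $Y$ has a neighbor in $R$ and a neighbor in $G$. If the reserve meets $Y$, then $R'$ therefore meets $T$. By Jensen's inequality and Lemma \ref{lem:contacts}, the reserve misses $Y$ with probability
\[
\Ex\big[(1-\delta)^{|Y|}\big]\le\Ex\big[\kappa^{\nu|Y|}\big]\le\big(\Ex\big[\kappa^{|Y|}\big]\big)^\nu\le\gamma^\nu.\qedhere
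\]
\end{proof}

\medskip\noindent\emph{Testing a site.}
Suppose $R$ meets $mu'+B_{3m}$, where $u'$ is a neighbor of $u$ in $D$. We \emph{test} $u$ as follows. Start with $w\in R\cap(mu'+B_{3m})$, and write $y=w-mu$. If $\|y\|\le3m$, the test is passed. Otherwise choose $i$ with $|y_i|>3m$ and signs $\tau_j$ with $\tau_jy_j\le0$ for all $j$, and make a step at $u$. If the new $R$ misses $w+F_{i,\tau}+B_{k+1}$, the test is failed. If it meets this set, move $w$ to a vertex of the intersection and repeat.

To bound the number of steps, let
\[
\Phi(y)=\sum_{j=1}^d\max(|y_j|-2m,0).
\]
Initially $\|y\|\le4m$, so $\Phi(y)\le2dm$. For $x\in F_{i,\tau}$ we have $|y_i+x_i|=|y_i|-m$ and $|y_j+x_j|\le\max(|y_j|,m)$ for all $j$. Hence $\Phi(y+x)\le\Phi(y)-m$. A displacement in $B_{k+1}$ changes $\Phi$ by at most $d(k+1)=m/2$, so each successful step reduces $\Phi$ by at least $m/2$.

The test therefore uses at most $4d$ steps, and throughout it $\|y\|\le2m+\Phi(y)\le(2d+2)m$. By the claim, it is passed with conditional probability at least $1-4d\gamma^\nu\ge p$. If it is passed, then $R$ meets $mu+B_{3m}$.

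\medskip\noindent\emph{Conclusion.}
Enumerate $D$ and declare $0$ \emph{good}. Repeatedly test the first untested site $u\ne0$ that has a good neighbor, and declare it good if it passes. Each site is tested at most once, and every neighbor $u\neq0$ of a good site is eventually tested.

We now use the usual comparison for such explorations (see \cite{GM}). Discard passes at random so that each conditional probability becomes exactly $p$, and give the untested sites independent states. This yields a Bernoulli($p$) site percolation on $D$ in which every open tested site is good. All sites in its open cluster of $0$ are then good. Hence
\[
\QQ_{2s}(B_k\to mu+B_{3m}\text{ in }H_h)\ge3/4\qquad\text{for every }u\in D.
\]
By invariance under reversal, the same bound holds for $mu+B_{3m}\to B_k$. So for each $u$ both connections occur with probability at least $1/2$. By Fatou's lemma, with probability at least $1/2$ both occur for infinitely many $u$.

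On this event, star each vertex independently with probability $s$. Almost surely, infinitely many of these boxes $mu+B_{3m}$ become completely starred. With probability at least $s^{|B_k|}$, so does $B_k$. In that case the strong cluster of $0$ in $H_h$ is infinite. The resulting configuration is dominated by $\QQ_{3s}=\QQ_{t_0}$, which completes the proof.
\end{proof}

From now on we write $\ep_c=\ep_w=\ep_s$. Lemma \ref{lem:compare} also allows the method of \cite{DRT} to be applied below $\ep_c$.

\begin{theorem}\label{thm:decay}
If $\ep<\ep_c$, there are $C,c>0$ such that $\PP_\ep(0\to\partial B_n)\le Ce^{-cn}$ for all $n$.
\end{theorem}

\begin{proof}
We use two known results.
\begin{itemize}
\item The inequality of \cite{OSSS}. Suppose an algorithm determines an event $A$ by revealing independent coordinates one at a time, and reveals coordinate $a$ with probability $\varrho_a$. Then $\operatorname{Var}(\mathbf 1_A)\le2\sum_a\varrho_a\Inf_a(A)$.
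\item Lemma 3.1 of \cite{DRT}. Let $g_0,g_1,\dots$ be a pointwise convergent sequence of uniformly bounded, non-negative, non-decreasing, differentiable functions on $[0,t_0]$, with $g_n'\ge ng_n/\sum_{j<n}g_j$ for $n\ge1$. Then there is $t_1\in[0,t_0]$ such that $g_n(t)$ decays exponentially for $t<t_1$, and $\lim_ng_n(t)\ge t-t_1$ for $t>t_1$.
\end{itemize}
Apply Lemma \ref{lem:compare} with $\ep<\alpha<\beta<\ep_c$. Let $\pi_n(t)=\QQ_t(0\to\partial B_n)$ and $\Sigma_n=\sum_{j=0}^{n-1}\pi_j$. Then $\pi_n(t)\to0$ for every $t\le t_0$.

For $1\le r\le n$, explore forwards and backwards from $\partial B_r$ within $B_n$, revealing the labels of the vertices found and of their neighbors in $B_n$. This determines whether $0\to\partial B_n$, since any such path meets $\partial B_r$. By invariance under reversal, a vertex $b\in B_n$ is found with probability at most $2\pi_{|r-\|b\||}$. Averaged over $r$, each label is therefore revealed with probability at most $4(2d+1)\Sigma_n/n$. The first result and \eqref{eq:russo} give
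\[
\pi_n(1-\pi_n)\le8(2d+1)\frac{\Sigma_n}{n}\,\pi_n'.
\]
For $n\ge1$ we have $1-\pi_n\ge\kappa$, because no edge leaves the origin if it has label $0$ and its neighbors have label $q-1$. So the second result applies to $g_n=8(2d+1)\pi_n/\kappa$. As $g_n\to0$ on $[0,t_0]$, we must have $t_1=t_0$. Hence $\PP_\ep(0\to\partial B_n)\le\pi_n(0)$ decays exponentially.
\end{proof}

\section{Uniqueness of the Infinite Component}\label{sec:num}

In this section we prove uniqueness, and then describe the infinite cluster for $\ep>\ep_c$. The uniqueness proof is independent of Section \ref{sec:crit}. It uses only ergodicity and the following property.

\begin{definition}\label{def:merging}
A law $\mu$ on edge configurations has the \emph{merging property} if for every $n$ there are an integer $r$, jointly defined random configurations $\omega\subseteq\omega'$, and a random connected set $M$ with $B_n\subseteq M\subseteq B_r$, such that:
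\begin{enumerate}
\item $\omega$ has law $\mu$, and the law of $\omega'$ is absolutely continuous with respect to $\mu$;
\item every edge of $\omega'\setminus\omega$ has an end in $M$;
\item every edge with both ends in $M$ belongs to $\omega'$.
\end{enumerate}
\end{definition}

By Lemma \ref{lem:merge}, $\PP_\ep$ has this property for $\ep>0$. So does any insertion-tolerant law, that is, any law for which opening a fixed finite set of edges gives an absolutely continuous law: take $M=B_n$.

\begin{theorem}\label{thm:unique}
Let $\mu$ be a translation-invariant ergodic law on edge configurations of $\Z^d$ with the merging property. Then $\mu$-almost surely there is at most one infinite strong cluster. In particular, the Lightning Model has almost surely at most one infinite strong cluster, for every $d\ge2$ and every $\ep\in[0,1]$.
\end{theorem}

The case $\ep=0$ is trivial, since there are then no open cycles. The main step is a deterministic bound on the number of sets of the following kind.

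\begin{definition}
A finite connected set $M$ is a \emph{junction} of a configuration $\omega$ if all edges with both ends in $M$ are open, and one can close some edges, each with an end in $M$, so that $M$ meets four distinct infinite strong clusters of the resulting configuration.
\end{definition}

The requirement that the four clusters meet $M$ itself distinguishes junctions from the splitting points of \cite[Example 5.2]{CDQ}.

\begin{lemma}\label{lem:count}
In any configuration $\omega$, a family of pairwise disjoint junctions contained in $B_{n-1}$ has at most $4|\partial B_n|$ members.
\end{lemma}

\begin{proof}
Each junction lies in a single strong cluster of $\omega$, and that cluster is infinite. Fix a strong cluster $C$ containing some of the junctions, say $M_1,\dots,M_k$, and let $Z=C\cap\partial B_n$. Distinct clusters give disjoint sets $Z$, so it suffices to prove $k\le4|Z|$.

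An infinite connected set meeting $B_{n-1}$ also meets $\partial B_n$, so we may fix a root $o\in Z$. For each $i$, let $\omega_i\subseteq\omega$ be a configuration obtained by closing edges as in the definition of a junction. At least three of the four clusters do not contain $o$. In $\omega_i$, each of these three either cannot be reached from $o$ or cannot reach $o$. So two of them are of the same kind.

Call $i$ \emph{forward} if two of the clusters, $K_i$ and $K_i'$, cannot be reached from $o$ in $\omega_i$. Every other index becomes forward when all edges are reversed. It is therefore enough to show that at most $2|Z|$ indices are forward.

For forward $i$, define
\[
W_i=\{z\in Z:\text{every $\omega$-open path from $o$ to $z$ meets }M_i\}.
\]
The paths here are not confined to $B_n$. An $\omega$-open path that avoids $M_i$ is $\omega_i$-open, and $K_i,K_i'\subseteq C$. Hence $W_i$ contains the non-empty sets $K_i\cap\partial B_n$ and $K_i'\cap\partial B_n$.

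\begin{claim}
If $i\ne j$ are forward, then $W_i\ne W_j$.
\end{claim}

\begin{proof}[Proof of Claim]
Follow an $\omega$-open path from $o$ to $M_i\cup M_j$ until it first meets this set. By symmetry, assume it then reaches $M_i$, having avoided $M_j$. The edges inside $M_j$ have no end in $M_i$, so they are open in $\omega_i$. Thus $M_j$ lies in one strong cluster of $\omega_i$, and is disjoint from one of $K_i,K_i'$, say $K_i$. Continue the path inside $M_i$ to a vertex of $K_i$, and then inside $K_i$ to a vertex $z\in\partial B_n$. This route avoids $M_j$, so $z\in W_i\setminus W_j$.
\end{proof}

\begin{claim}
If $i\ne j$ are forward, then $W_i$ and $W_j$ are disjoint or nested.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose neither set contains the other. For $z'\in W_i\setminus W_j$, some open path from $o$ to $z'$ avoids $M_j$, and this path meets $M_i$. So every vertex of $M_i$ can be reached from $o$ avoiding $M_j$. Likewise every vertex of $M_j$ can be reached from $o$ avoiding $M_i$.

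Suppose also that $z\in W_i\cap W_j$. Take an open path from $o$ to $z$ and consider its last vertex in $M_i\cup M_j$, which we may assume lies in $M_i$. Reach this vertex from $o$ avoiding $M_j$, and then follow the rest of the path. This gives a route from $o$ to $z$ avoiding $M_j$, contrary to $z\in W_j$.
\end{proof}

A family of distinct non-empty subsets of $Z$, any two of which are disjoint or nested, has at most $2|Z|-1$ members. This bounds the number of forward indices as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By ergodicity, the number of infinite strong clusters is almost surely equal to a constant $N\in\{0,1,2,\dots\}\cup\{\infty\}$.

Suppose $2\le N<\infty$. Choose $n$ so that $B_n$ meets all $N$ infinite strong clusters with positive probability, and take $\omega,\omega',M$ from Definition \ref{def:merging}. When this event occurs for $\omega$, all $N$ clusters lie in the strong cluster of $\omega'$ that contains $M$. Any other strong cluster of $\omega'$ is disjoint from $M$, so its internal open edges belong to $\omega$. It is then strongly connected in $\omega$ and disjoint from the $N$ infinite clusters, so it is finite. Thus $\omega'$ has exactly one infinite strong cluster with positive probability. This contradicts absolute continuity.

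Suppose $N=\infty$. Choose $n$ so that $B_n$ meets at least four infinite strong clusters with positive probability, and again take $r,\omega,\omega',M$ from Definition \ref{def:merging}. When this event occurs for $\omega$, the set $M$ is a junction of $\omega'$, as we see by closing the edges of $\omega'\setminus\omega$. By absolute continuity,
\[
\eta:=\mu(B_r\text{ contains a junction})>0.
\]
For $L\ge1$, the box $B_{L-1}$ contains $\lfloor(2L-1)/(2r+1)\rfloor^d$ disjoint translates of $B_r$. Taking expectations in Lemma \ref{lem:count} gives
\[
\eta\left\lfloor\frac{2L-1}{2r+1}\right\rfloor^d\le4|\partial B_L|=O(L^{d-1}),
\]
which is false for large $L$.
\end{proof}

We can now combine the results of the two sections.

\begin{theorem}\label{thm:identify}
Let $d\ge2$ and $\ep>\ep_c$. Almost surely there is exactly one infinite strong cluster $\mathcal C_\ep$, and for every vertex $a$,
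\[
a\to\infty\iff a\to\mathcal C_\ep,\qquad\qquad \infty\to a\iff\mathcal C_\ep\to a.
\]
Consequently $\mathcal C_\ep=\{a:\infty\to a\text{ and }a\to\infty\}$, and $a\to b$ whenever $a\to\infty$ and $\infty\to b$.
\end{theorem}

\begin{proof}
Existence and uniqueness follow from Theorem \ref{thm:equal}, ergodicity and Theorem \ref{thm:unique}. By invariance under reversal, it remains only to prove that $a\to\infty$ almost surely implies $a\to\mathcal C_\ep$.

Let $H=\{x\in\Z^d:x_1\ge0\}$. By Theorem \ref{thm:equal} and translation invariance, there is $n$ such that, with positive probability, $B_n$ meets an infinite strong cluster in $H$. Applying Lemma \ref{lem:merge} to this box shows that the event
\[
E=\{\phi_0<\ep\text{ and the strong cluster of $0$ in $H$ is infinite}\}
\]
has $\lambda(E)>0$. It depends only on the potentials in $H$.

Fix $a$. For $L>\|a\|$, let $\mathcal F_L$ be the $\sigma$-algebra generated by the potentials in $B_L$. On the event $\{a\to\partial B_L\}\in\mathcal F_L$, choose, $\mathcal F_L$-measurably, a vertex $w\in\partial B_L$ with $a\to w$ in $B_L$, and a neighbor $w'\notin B_L$ of $w$. Some lattice symmetry takes $0$ to $w'$ and takes $H$ to a half-space disjoint from $B_L$. The image of $E$ under this symmetry has conditional probability $\lambda(E)$ given $\mathcal F_L$. When it occurs, $w'\in\mathcal C_\ep$, and the edge $(w,w')$ is open because $\phi_{w'}<\ep$.

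Hence $\lambda(a\to\mathcal C_\ep\mid\mathcal F_L)\ge\lambda(E)$ on $\{a\to\infty\}$ for every $L>\|a\|$. By L\'evy's zero-one law, $a\to\mathcal C_\ep$ almost surely on that event.
\end{proof}

The argument of van den Berg and Keane \cite{vdBK} now gives continuity.

\begin{corollary}
The functions $\theta_w$ and $\theta_s$ are continuous on $[0,1]\setminus\{\ep_c\}$.
\end{corollary}

\begin{proof}
Both vanish below $\ep_c$. By Theorem \ref{thm:identify}, above $\ep_c$ they are the decreasing limits of $\PP_\ep(0\to\partial B_n)$ and $\PP_\ep(0\to\partial B_n,\ \partial B_n\to0)$ respectively. These are continuous non-decreasing functions of $\ep$, so the limits are right-continuous.

For left-continuity, let $\ep_c<\alpha<\ep$ and use the same potentials for all parameters. Uniqueness gives $\mathcal C_\alpha\subseteq\mathcal C_\ep$. If $0\to\infty$ at parameter $\ep$, then almost surely a finite open path leads from $0$ to $\mathcal C_\alpha$. The inequalities defining its edges are strict, so it stays open when $\ep$ is decreased slightly. This proves left-continuity of $\theta_w$. For $\theta_s$, use paths both to and from $\mathcal C_\alpha$.
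\end{proof}

\section{Open Problems}\label{sec:open}

The proof of Theorem \ref{thm:equal} requires a small increase in $\ep$. It therefore does not exclude the possibility that $\theta_w(\ep_c)>0$ while $\theta_s(\ep_c)=0$. This is the only remaining case of the conjecture in \cite[Section 5]{CDQ} that weak percolation implies strong percolation.

\begin{enumerate}
\item Is $\theta_w(\ep_c)=0$? We expect so, and this would settle the remaining case. For Bernoulli percolation, Kozma and Nitzan \cite{KN} reduced the corresponding statement to a connection inequality, which was proved in 2026; see \cite{Go} and the references there. That inequality concerns independent undirected percolation, and we know of no substitute for the Lightning Model.
\item What is $\ep_c$? We have not improved the numerical bounds of \cite{CDQ} for $d=2$. By Theorem \ref{thm:equal}, an upper bound now requires only an infinite directed path, and a lower bound requires only that strong clusters be finite.
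\end{enumerate}

\begin{thebibliography}{OSSS}

\bibitem[BK]{BK} R.~M. Burton and M.~Keane, \emph{Density and uniqueness in percolation}, Comm. Math. Phys. \textbf{121} (1989), 501--505.

\bibitem[CDQ]{CDQ} J.~T. Campbell, A.~Deane and A.~Quas, \emph{The Lightning Model}, arXiv:2101.09383.

\bibitem[DKT]{DKT} H.~Duminil-Copin, G.~Kozma and V.~Tassion, \emph{Upper bounds on the percolation correlation length}, arXiv:1902.03207.

\bibitem[DRT]{DRT} H.~Duminil-Copin, A.~Raoufi and V.~Tassion, \emph{Sharp phase transition for random-cluster and Potts models via decision trees}, Ann. of Math. (2) \textbf{189} (2019), 75--99.

\bibitem[F]{F} E.~Friedgut, \emph{Boolean functions with low average sensitivity depend on few coordinates}, Combinatorica \textbf{18} (1998), 27--35.

\bibitem[GM]{GM} G.~R. Grimmett and J.~M. Marstrand, \emph{The supercritical phase of percolation is well behaved}, Proc. Roy. Soc. London Ser. A \textbf{430} (1990), 439--457.

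\bibitem[Go]{Go} J.-B. Gou\'er\'e, \emph{On the proof of the Kozma--Nitzan conjecture}, arXiv:2610.30063.

\bibitem[ILS]{ILS} G.~F. Italiano, L.~Laura and F.~Santaroni, \emph{Finding strong bridges and strong articulation points in linear time}, Theoret. Comput. Sci. \textbf{447} (2012), 74--84.

\bibitem[KBS]{KBS} S.~Kanazawa, O.~Bobrowski and P.~Skraba, \emph{Sharp phase transition for the formation of infinite tubes}, arXiv:2605.14910.

\bibitem[KN]{KN} G.~Kozma and S.~Nitzan, \emph{A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality}, arXiv:2401.12397.

\bibitem[LRS]{LRS} Y.~Liu, L.~T. Rolla and Y.~Shi, \emph{Percolation on bidirected graphs}, arXiv:2610.28762.

\bibitem[MRV]{MRV} S.~Muirhead, A.~Rivera and H.~Vanneuville, \emph{The phase transition for planar Gaussian percolation models without FKG}, with an appendix by L.~K\"ohler-Schindler, Ann. Probab. \textbf{51} (2023).

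\bibitem[NS]{NS} C.~M. Newman and L.~S. Schulman, \emph{Infinite clusters in percolation models}, J. Statist. Phys. \textbf{26} (1981), 613--628.

\bibitem[OD]{OD} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem[OSSS]{OSSS} R.~O'Donnell, M.~Saks, O.~Schramm and R.~A. Servedio, \emph{Every decision tree has an influential variable}, Proc. 46th IEEE Symposium on Foundations of Computer Science (2005), 31--39.

\bibitem[vdBK]{vdBK} J.~van den Berg and M.~Keane, \emph{On the continuity of the percolation probability function}, Contemp. Math. \textbf{26} (1984), 61--65.

\end{thebibliography}

\end{document}
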